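\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Span}{\mathrm{span}}

\title{A short proof of Nomura's theorems on\\ zero-diagonal TD-TD Leonard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic not $2$. Nomura showed that a Leonard pair over $\F$ can be represented by two irreducible tridiagonal matrices with zero diagonal if and only if it is isomorphic to its opposite. We give a short proof whose only outside ingredient is the Askey--Wilson relations. The required basis is built from two eigenvectors of $q$-commutators. The same eigenvectors yield Nomura's classification of such pairs of matrices, including the case where $q$ is a root of unity.
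\end{abstract}

\section{Introduction}

Let $\F$ be an algebraically closed field, and let $V$ be an $\F$-vector space of dimension $d+1\ge1$. Rows and columns of matrices in $\Mat_{d+1}(\F)$ are numbered from $0$ to $d$. A matrix is {\em irreducible tridiagonal} if its $(i,j)$-entry is zero for $|i-j|>1$ and nonzero for $|i-j|=1$. Two such matrices form a {\em zero-diagonal TD-TD pair} if both diagonals vanish.

\begin{definition}[{See \cite[Definition 1.1]{T}}]\label{def:LP}
Linear maps $A,A^*:V\to V$ form a {\em Leonard pair} if each has an ordered eigenbasis in which the other is irreducible tridiagonal.
\end{definition}

The {\em opposite} of $A,A^*$ is $-A,-A^*$. Thus $A,A^*$ is isomorphic to its opposite when some invertible $S:V\to V$ anticommutes with both $A$ and $A^*$.

Terwilliger \cite[Problem 36.16]{T:survey} asked for the Leonard pairs that are zero-diagonal TD-TD. Nomura \cite{N} answered with two theorems, and we reprove both. Here is the first.

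\begin{theorem}[{See \cite[Theorem 1.8]{N}}]\label{thm:main}
Assume $\Char(\F)\ne2$. For a Leonard pair $A,A^*$ on $V$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] in some basis of $V$, the matrices of $A,A^*$ form a zero-diagonal TD-TD pair;
\item[\rm(ii)] $A,A^*$ is isomorphic to its opposite.
\end{itemize}
\end{theorem}

\begin{note}\label{note:char}
The statement in \cite{N} omits the hypothesis $\Char(\F)\neq2$, but is false without it. (The proof of \cite[Lemma 3.2]{N} uses it tacitly.) In characteristic $2$ every Leonard pair satisfies (ii). An example with $d=1$ is a pair of rank one idempotents with no common eigenvector. On the other hand, a tridiagonal matrix with zero diagonal has characteristic polynomial of the form $g(t^2)$ or $t\,g(t^2)$. For $d\ge1$ this has a repeated root in characteristic $2$, whereas each member of a Leonard pair has distinct eigenvalues. So no Leonard pair with $d\geq 1$ satisfies (i) in characteristic $2$.
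\end{note}

To a zero-diagonal TD-TD pair $A,A^*$ we attach the scalars
\[
x_i=\frac{A^*_{i,i-1}}{A_{i,i-1}},\qquad
y_i=\frac{A^*_{i-1,i}}{A_{i-1,i}},\qquad
z_i=A_{i-1,i}A_{i,i-1}\qquad(1\le i\le d).
\]
Two pairs have the same scalars exactly when they are conjugate by a diagonal matrix. They are then called {\em equivalent}.

\begin{definition}[{See \cite[Propositions 7.1--7.5]{N}}]\label{def:families}
For $d\ge3$ define five families of zero-diagonal TD-TD pairs. In I and II, $\Char(\F)$ is $0$ or greater than $d$.
\begin{itemize}
\item[I.] $x_i=s$, $y_i=s^{-1}$, $z_i=i(d-i+1)$, where $s\ne0,\pm1$.
\item[II.] $d$ is even, $x_i=y_i=(-1)^{i-1}\epsilon$, and
\[
z_i=\begin{cases} i(d-i+1-\epsilon\tau)& (i\text{ even}),\\ (d-i+1)(i+\epsilon\tau)& (i\text{ odd}),\end{cases}
\]
where $\epsilon=\pm1$ and $\tau\notin\{1-d,3-d,\ldots,d-1\}$.
\end{itemize}
In III--V, $x_i=sq^{1-i}$, where $q,s$ are nonzero and
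\begin{equation}\label{eq:cond}
q^i\ne1,\qquad q^{i-1}\ne-1,\qquad s^2\ne q^{2i-2}\qquad(1\le i\le d).
\end{equation}
\begin{itemize}
\item[III.] $y_i=s^{-1}q^{d-i}$ and $z_i=q^{i-1}(q^i-1)(q^{d-i+1}-1)$.
\item[IV.] $s^2\ne q^{2i-1}$ for $1\le i\le d-1$, $y_i=s^{-1}q^{i-1}$, and
\[
z_i=\frac{q^{i-1}(q^i-1)(q^{d-i+1}-1)(s^2-q^{i-2})(s^2-q^{d+i-1})}{(s^2-q^{2i-3})(s^2-q^{2i-1})},
\]
with the factor $s^2-q^{-1}$ cancelled for $i=1$, and $s^2-q^{2d-1}$ for $i=d$.
\item[V.] $d$ is even, $y_i=sq^{1-i}$, and
\[
z_i=\begin{cases} q^d(q^i-1)(1-s^{-2}q^{i-2})& (i\text{ even}),\\
-q^{i-1}(q^{d-i+1}-1)(1-s^{-2}q^{d+i-1})& (i\text{ odd}).\end{cases}
\]
\end{itemize}
\end{definition}

Let $\theta_0,\ldots,\theta_d$ be the eigenvalues of $A$, ordered as in Definition \ref{def:LP}. For $d\ge3$ the {\em fundamental parameter} of $A,A^*$ is $\beta=(\theta_0-\theta_3)/(\theta_1-\theta_2)-1$. Here is the second theorem, followed by its converse.

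\begin{theorem}[{See \cite[Theorem 1.17]{N}}]\label{thm:main2}
Let $d\ge3$, and let $A,A^*$ be a zero-diagonal TD-TD Leonard pair with fundamental parameter $\beta$. Up to equivalence and multiplication of $A,A^*$ by nonzero scalars, it belongs to family {\rm I} if $\beta=2$, to family {\rm II} if $\beta=-2$, and to one of the families {\rm III--V} otherwise.
\end{theorem}

\begin{proposition}[{See \cite[Propositions 7.1--7.5]{N}}]\label{prop:converse}
Every member of the families {\rm I--V} is a Leonard pair.
\end{proposition}

The only earlier proof that we know of is the one in \cite{N}. It obtains Theorem \ref{thm:main} by finding the possible parameter arrays, displaying matrices, and verifying that these are Leonard pairs with the right arrays. This is done separately for $d=1$, $d=2$, $\beta=2$, $\beta=-2$ and $\beta\ne\pm2$. Our proof of Theorem \ref{thm:main} needs no parameter arrays and no explicit families. A quadratic equation produces at most four special vectors in $V$, and a suitable two of them are the ends of the required basis. Conversely, every such basis has two of these vectors as its ends. Once the first is fixed, three choices remain for the last, and they give the families III--V. This accounts for family V, which is left unexplained in \cite{N}. We also avoid two assumptions made during the proof of Theorem \ref{thm:main2} in \cite[Sections 19, 20]{N}, namely that $d+1\ne0$ in $\F$ when $\beta=-2$, and that $q$ is not a root of unity when $\beta\ne\pm2$.

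Several of our tools come from earlier work. The use of a $q$-commutator and ladder operators goes back to Zhedanov \cite{Z}; see also \cite{GP}. The argument with intersections in Lemma \ref{lem:two} is modeled on the split decomposition of Ito, Tanabe and Terwilliger \cite[Section 4]{ITT}. Family III comes from the compact basis of Ito, Rosengren and Terwilliger \cite[Section 17]{IRT}, in which $q$-commutators are triangular. From \cite{N} we take the argument for the easy half of Theorem \ref{thm:main}, the recurrences for $x_i$ in Lemma \ref{lem:xy}, the observation that a $q$-commutator is diagonal in families I, II, IV, and the parameter arrays in Section \ref{sec:converse}. No result of \cite{N} is assumed.

Sections \ref{sec:AW}--\ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:main2} is proved in Section \ref{sec:main2}, and Proposition \ref{prop:converse} in Section \ref{sec:converse}.

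\section{The Askey--Wilson relations and the $q$-commutator}\label{sec:AW}

In this section and the next, $\Char(\F)\ne2$, $d\ge2$, $A,A^*$ is a Leonard pair, and $S$ is an invertible map that anticommutes with $A$ and $A^*$. Matrices refer to a basis in which $A=\mathrm{diag}(\theta_0,\ldots,\theta_d)$ and $A^*$ is irreducible tridiagonal.

We start with two standard facts. An eigenvector of an irreducible tridiagonal matrix is determined recursively by its eigenvalue and its $0$th coordinate. So that coordinate is nonzero, and all eigenspaces have dimension $1$. In particular the $\theta_i$ are distinct. Hence an $A$-invariant subspace is spanned by basis vectors, and by the shape of $A^*$ the space $V$ is {\em irreducible}: only $0$ and $V$ are invariant under both $A$ and $A^*$.

\begin{lemma}\label{lem:S}
The matrix $S$ is antidiagonal, and $\theta_{d-i}=-\theta_i$ for $0\le i\le d$. In particular $\theta_0\ne0$.
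\end{lemma}

\begin{proof}
$S$ sends the $\theta$-eigenspace of $A$ to the $(-\theta)$-eigenspace, so it induces a nontrivial permutation of $0,\ldots,d$. Since $SA^*S^{-1}=-A^*$, consecutive indices go to consecutive indices. So the permutation is $i\mapsto d-i$.
\end{proof}

\begin{lemma}[{See \cite[Theorem 1.5]{TV}}]
For every Leonard pair $A,A^*$ there are scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*$ with
\begin{align*}
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*&=\gamma^*A^2+\omega A+\eta I,\\
A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A&=\gamma A^{*2}+\omega A^*+\eta^*I.
\end{align*}
\end{lemma}

Subtracting from each relation its conjugate by $S$ leaves the terms of odd degree:
\begin{align}
A^2A^*-\beta AA^*A+A^*A^2&=\varrho A^*+\omega A,\label{eq:AW1}\\
A^{*2}A-\beta A^*AA^*+AA^{*2}&=\varrho^*A+\omega A^*.\label{eq:AW2}
\end{align}
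From now on $q$ denotes either solution of $q+q^{-1}=\beta$, and $h=\theta_0-q\theta_1$.

\begin{lemma}\label{lem:h}
We have
\begin{equation}\label{eq:theta}
\theta_i-q\theta_{i+1}=hq^i,\qquad q\theta_i-\theta_{i+1}=hq^{d-1-i}\qquad(0\le i\le d-1).
\end{equation}
Moreover $\varrho=h^2q^{d-2}\ne0$, and $d$ is even if $q=-1$.
\end{lemma}

\begin{proof}
For $|i-j|=1$ the $(i,j)$-entry of \eqref{eq:AW1} gives
\begin{equation}\label{eq:rho}
\varrho=\theta_i^2-\beta\theta_i\theta_j+\theta_j^2=(\theta_i-q\theta_j)(\theta_i-q^{-1}\theta_j).
\end{equation}
Comparing $j=i-1$ with $j=i+1$ gives $\theta_{i-1}+\theta_{i+1}=\beta\theta_i$, that is, $\theta_i-q\theta_{i+1}=q(\theta_{i-1}-q\theta_i)$. This proves the first equation in \eqref{eq:theta}. Replace $i$ by $d-1-i$ to get the second. Now $\varrho=h^2q^{d-2}$ by \eqref{eq:rho}. If $h=0$ then $\theta_0=q\theta_1=\theta_2$, which is false. If $q=-1$ then \eqref{eq:theta} for $i=0$ gives $h=(-1)^dh$.
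\end{proof}

For $d\ge3$ the recurrence in this proof shows that $\beta$ is the fundamental parameter. By symmetry $\varrho^*\ne0$. Multiplying $A^*$ by $\xi\neq0$ keeps $\beta,\varrho$ and multiplies $\varrho^*$ by $\xi^2$. Such a change is harmless for both theorems, so {\em we assume $\varrho^*=\varrho$}.

Put $\kappa=(\theta_0-\theta_1)A^*_{0,0}/\theta_0$. By \eqref{eq:rho}, the $(0,0)$-entry of \eqref{eq:AW1} reads
\begin{equation}\label{eq:omega}
\omega=\kappa(\theta_0+\theta_1-\beta\theta_0).
\end{equation}

\begin{lemma}\label{lem:C}
The matrix $C=C_q=AA^*-qA^*A$ is irreducible tridiagonal, and its eigenvectors are eigenvectors of $S$. Moreover
\begin{equation}\label{eq:C}
CA-qAC=-q(\varrho A^*+\omega A),\qquad A^*C-qCA^*=-q(\varrho A+\omega A^*).
\end{equation}
\end{lemma}

\begin{proof}
We have $C_{i,j}=(\theta_i-q\theta_j)A^*_{i,j}$, which is nonzero for $|i-j|=1$ by \eqref{eq:rho}. So the eigenspaces of $C$ have dimension $1$, and $S$ preserves them because it commutes with $C$. Expanding \eqref{eq:C} gives \eqref{eq:AW1} and \eqref{eq:AW2} multiplied by $-q$.
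\end{proof}

\section{End vectors}\label{sec:end}

\begin{definition}
Let $q+q^{-1}=\beta$ and $0\neq s\in\F$. An {\em end vector of type $(q,s)$} is an eigenvector $v$ of $C_q$ such that $A^*v=sAv$.
\end{definition}

\begin{lemma}\label{lem:exist}
An end vector of type $(q,s)$ exists if and only if
\begin{equation}\label{eq:Q}
(\theta_0-q\theta_1)s+(q\theta_0-\theta_1)s^{-1}=(q+1)\kappa.
\end{equation}
Its eigenvalue for $C$ is then $\lambda=\theta_0(hs-q\kappa)$, so it is unique up to a scalar.
\end{lemma}

\begin{proof}
With this $\lambda$, put $X=A^*-sA$ and $Y=C-\lambda I$, and let $X_i,Y_i$ denote their rows. Then
\begin{equation}\label{eq:rows}
Y_0=hX_0,\qquad Y_d=-hX_d.
\end{equation}
The first equation is a comparison of two entries, and $\lambda$ was chosen to make it hold. The second follows from the first, because $S$ is antidiagonal, commutes with $Y$ and anticommutes with $X$.

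Moving $C$ to the right in $CX$ by means of \eqref{eq:C}, we get
\begin{equation}\label{eq:key}
(C-\mu I)X=(q^{-1}A^*-qsA)Y+csA,
\end{equation}
where $\mu=q^{-1}\lambda+\omega+qs\varrho$ and
\begin{align*}
c&=\varrho(qs+s^{-1})+(q+1)\omega-(q-q^{-1})\lambda\\
&=q^{-1}h\bigl(hs+(q\theta_0-\theta_1)s^{-1}-(q+1)\kappa\bigr).
\end{align*}
For the last step substitute $q\varrho=h(q\theta_0-\theta_1)$ and \eqref{eq:omega}, and compare the coefficients of $s$, $s^{-1}$, $\kappa$. Thus \eqref{eq:Q} says that $c=0$.

Suppose $v$ is an end vector of type $(q,s)$. Then $Xv=0$, so $Y_0v=0$. Since $Yv$ is a multiple of $v$, whose $0$th coordinate is nonzero, $Yv=0$. Now \eqref{eq:key} gives $cAv=0$. If $Av=0$ then $\F v$ is invariant under $A$ and $A^*$, which is impossible. So $c=0$.

Conversely suppose $c=0$. Choose $v\ne0$ with $Y_iv=0$ for $0\le i\le d-1$. Then $X_0v=0$ by \eqref{eq:rows}. Rows $0,\ldots,d-2$ of the right side of \eqref{eq:key} vanish on $v$, and $C-\mu I$ is irreducible tridiagonal. So we obtain in turn $X_1v=\cdots=X_{d-1}v=0$.

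It remains to treat row $d$. By \eqref{eq:rows}, row $d$ of \eqref{eq:key} equates a nontrivial linear combination of $X_{d-1},Y_{d-1}$ with a multiple of $X_d$. The rows $X_{d-1},Y_{d-1}$ are linearly independent, since the ratio $Y_{d-1,j}/X_{d-1,j}=\theta_{d-1}-q\theta_j$ differs for $j=d-2$ and $j=d$. So the multiple is nonzero. Hence $X_dv=0$, and then $Y_dv=0$. Thus $Xv=Yv=0$.
\end{proof}

By Lemma \ref{lem:h}, equation \eqref{eq:Q} can be written
\begin{equation}\label{eq:Q2}
h(s+s')=(q+1)\kappa,\qquad\text{where } s'=q^{d-1}s^{-1}.
\end{equation}
So it has a nonzero root $s$, and its other root is $s'$. Dividing \eqref{eq:Q} by $q$ turns it into the equation for $(q^{-1},s^{-1})$. Therefore the types of end vectors are exactly
\begin{equation}\label{eq:types}
(q,s),\qquad(q^{-1},1/s),\qquad(q,s'),\qquad(q^{-1},1/s'),
\end{equation}
some of which may coincide.

\begin{lemma}\label{lem:flag}
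Let $v$ be an end vector of type $(q,s)$. Put $x_i=sq^{1-i}$ and
\[
U_i=\Span\{A^iv,\,A^{i-2}v,\,A^{i-4}v,\ldots\},
\]
where the exponents are nonnegative, so that $U_i=0$ for $i<0$.
\begin{itemize}
\item[\rm(i)] For $i\ge0$ we have $(A^*-x_{i+1}A)U_i\subseteq U_{i-1}$, and both $A$ and $A^*$ map $U_i$ into $U_{i+1}$.
\item[\rm(ii)] The vectors $v,Av,\ldots,A^dv$ form a basis of $V$, and $U_{d-1},U_d$ are the eigenspaces of $S$.
\item[\rm(iii)] $C$ is upper triangular in this basis. Its diagonal entries $\lambda_0,\ldots,\lambda_d$ satisfy $\lambda_{i-1}\ne\lambda_i$ and
\begin{equation}\label{eq:lambda}
\lambda_i-q\lambda_{i-1}=-q(\varrho x_i+\omega),\qquad
\lambda_{i-1}-q\lambda_i=-q(\varrho x_i^{-1}+\omega)
\end{equation}
for $1\le i\le d$.
\item[\rm(iv)] If $q\ne-1$ then $x_i^2\ne1$ for $1\le i\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to show $A^*A^iv\equiv x_{i+1}A^{i+1}v$ modulo $U_{i-1}$. For $i=0,1$ this holds by the definition of an end vector. For $i\ge2$, apply \eqref{eq:AW1} to $A^{i-2}v$, and use induction and $x_{i+1}=\beta x_i-x_{i-1}$.

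(ii) By (i) the span of all $A^iv$ is invariant under $A$ and $A^*$, so it is $V$. This gives the basis. By Lemma \ref{lem:C}, $Sv=\xi v$ for some $\xi\ne0$, and then $SA^iv=(-1)^i\xi A^iv$.

(iii) By (i), $CA^iv\equiv(x_{i+1}-qx_{i+2})A^{i+2}v=0$ modulo $U_i$. So $C$ preserves each $U_i$, and has an eigenvector in $U_i$ with eigenvalue $\lambda_i$. Since $U_{i-1}\cap U_i=0$ and the eigenspaces of $C$ have dimension $1$, we get $\lambda_{i-1}\ne\lambda_i$. For \eqref{eq:lambda}, apply \eqref{eq:C} to $A^{i-1}v$ and compare the coefficients of $A^iv$.

(iv) By \eqref{eq:lambda}, $q\varrho(x_i-x_i^{-1})=(1+q)(\lambda_{i-1}-\lambda_i)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In the next lemma we keep the assumptions of Section \ref{sec:AW}.

\begin{lemma}\label{lem:two}
Let $v,w$ be end vectors of types $(q,s)$, $(p,t)$. Put $x_i=sq^{1-i}$ and $y_i=tp^{i-d}$. Assume
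\begin{itemize}
\item[\rm(a)] $x_i\ne y_{i+1}$ for $1\le i\le d-1$;
\item[\rm(b)] $d$ is even, or $x_i\ne y_i$ for $1\le i\le d$.
\end{itemize}
Then in some basis $A,A^*$ is a zero-diagonal TD-TD pair with these scalars $x_i,y_i$.
\end{lemma}

\begin{proof}
Let $U_i$ and $W_j$ be the subspaces that Lemma \ref{lem:flag} attaches to $v$ and $w$. Then for $i,j\geq 0$,
\begin{align*}
(A^*-x_{i+1}A)(U_i\cap W_j)&\subseteq U_{i-1}\cap W_{j+1},\\
(A^*-y_{d-j}A)(U_i\cap W_j)&\subseteq U_{i+1}\cap W_{j-1}.
\end{align*}
Put $N_m=\sum_{i+j=m}(U_i\cap W_j)$. For $m<d$ this subspace does not contain $A^dv$. By (a) and the inclusions above, $N_{d-2}$ is invariant under $A$ and $A^*$, so $N_{d-2}=0$. If $d$ is odd, (b) gives $N_{d-1}=0$ in the same way.

We claim that $w\in U_d$. If $d$ is even, then $U_d$ and $W_d$ both equal the larger eigenspace of $S$, and $w\in W_d$. If $d$ is odd, then $U_{d-1}\cap W_0=0$, so the eigenvector $w$ of $S$ lies in the other eigenspace $U_d$.

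By the claim, $U_i$ and $W_{d-i}$ lie in the same eigenspace of $S$ for $0\le i\le d$. That eigenspace has dimension
\[
\lfloor i/2\rfloor+\lfloor(d-i)/2\rfloor+1=\dim U_i+\dim W_{d-i}-1,
\]
so we can choose $0\ne v_i\in U_i\cap W_{d-i}$. Since $N_{d-2}=0$, the vector $v_i$ lies in neither $U_{i-2}$ nor $W_{d-i-2}$. Hence
\[
U_i=\Span\{v_i,v_{i-2},\ldots\},\qquad W_{d-i}=\Span\{v_i,v_{i+2},\ldots\},
\]
and $v_0,\ldots,v_d$ is a basis. Both $Av_i$ and $A^*v_i$ lie in $U_{i+1}\cap W_{d-i+1}\subseteq\Span\{v_{i-1},v_{i+1}\}$, where $v_{-1}=v_{d+1}=0$. For $1\le i\le d$, Lemma \ref{lem:flag}(ii) gives $Av_{i-1}\notin U_{i-2}$ and $Av_i\notin W_{d-i-1}$. So the entries $(i,i-1)$ and $(i-1,i)$ of $A$ in this basis are nonzero. By Lemma \ref{lem:flag}(i), the corresponding entries of $A^*$ are $x_i$ and $y_i$ times these.
\end{proof}

If $v$ has the first type in \eqref{eq:types} and $w$ has the second, third or fourth, then respectively
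\begin{equation}\label{eq:y}
y_i=s^{-1}q^{d-i},\qquad y_i=s^{-1}q^{i-1},\qquad y_i=sq^{1-i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Take $S=\mathrm{diag}(1,-1,1,\ldots)$ in the given basis.

(ii)$\Rightarrow$(i). If $d=0$ then $A=A^*=0$. If $d=1$, then each of $A,A^*$ has two distinct eigenvalues with sum zero, and so is invertible. For an eigenvector $v$ of $S$, the basis $v,Av$ has the required property.

Let $d\ge2$. Normalize as in Section \ref{sec:AW} and let $s$ be a root of \eqref{eq:Q}. If $d$ is even and $q\ne1$, then Lemma \ref{lem:two} applies with $y_i=sq^{1-i}$.

Otherwise $d$ is odd or $q=1$, and then $q\ne-1$ by Lemma \ref{lem:h}. Lemma \ref{lem:flag}(iv), with $i=(d+1)/2$ or $i=1$ respectively, shows that every root $s$ satisfies $s^2\ne q^{d-1}$. We may also assume $s^2\ne q^{d-2}$. Indeed, if $s^2=q^{d-2}$ then $q\ne1$, and the other root has square $q^d\ne q^{d-2}$. These two inequalities are (b) and (a) for $y_i=s^{-1}q^{d-i}$, so Lemma \ref{lem:two} applies again.
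\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

Let $d\ge3$, and let $A,A^*$ be a Leonard pair that is zero-diagonal TD-TD in a basis $v_0,\ldots,v_d$. By Note \ref{note:char}, $\Char(\F)\ne2$, and the pair is isomorphic to its opposite. We normalize $\varrho^*=\varrho$, so that Sections \ref{sec:AW} and \ref{sec:end} apply. After rescaling the $v_i$,
\[
Av_i=v_{i+1}+z_iv_{i-1},\qquad A^*v_i=x_{i+1}v_{i+1}+y_iz_iv_{i-1}\qquad(0\le i\le d).
\]
Vectors and scalars $z_i$ with indices out of range are zero.

\begin{lemma}\label{lem:xy}
The vector $v_0$ is an end vector of some type $(q,s)$ with $x_i=sq^{1-i}$. The sequence $y_i$ is one of the three in \eqref{eq:y}, and $y_i=x_i^{-1}$ if $q=\pm1$. With $\lambda_i$ from Lemma \ref{lem:flag},
\begin{equation}\label{eq:z}
(x_{i+1}-qy_{i+1})z_{i+1}+(y_i-qx_i)z_i=\lambda_i\qquad(0\le i\le d).
\end{equation}
If $y_i=x_i^{-1}$ for all $i$, then $\lambda_0,\ldots,\lambda_d$ are distinct.
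\end{lemma}

\begin{proof}
For $2\le i\le d-1$, the $(i+1,i-2)$-entries of \eqref{eq:AW1} and \eqref{eq:AW2} give
\[
x_{i-1}+x_{i+1}=\beta x_i,\qquad x_i(x_{i-1}+x_{i+1})=\beta x_{i-1}x_{i+1}.
\]
Here $\beta\ne0$, since otherwise $\theta_2=-\theta_0=\theta_d$. So $x_i^2=x_{i-1}x_{i+1}$, and $x_i=sq^{1-i}$ for some $q,s$ with $q+q^{-1}=\beta$. For this $q$,
\[
Cv_i=\ell_iv_i+(y_i-qy_{i-1})z_iz_{i-1}v_{i-2},
\]
where $\ell_i$ is the left side of \eqref{eq:z}. Thus $v_0$ is an end vector of type $(q,s)$, and $\ell_i=\lambda_i$ because $v_i\equiv A^iv_0$ modulo $U_{i-2}$. If $y_i=x_i^{-1}$ for all $i$, then $C$ is diagonal, and the $\lambda_i$ are distinct because its eigenspaces have dimension $1$.

Now reverse the basis. The same argument shows that $v_d$ is an end vector of some type $(p,t)$ with $y_i=tp^{i-d}$. By the uniqueness in Lemma \ref{lem:exist}, $(p,t)\ne(q,s)$. So $(p,t)$ is one of the last three types in \eqref{eq:types}. If $q=\pm1$ it must be $(q,s')$.
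\end{proof}

It remains to solve the first order recurrence \eqref{eq:z}. Multiplying $A,A^*$ by a common scalar, we arrange that $h=2$ if $q=\pm1$, and $h=1-q^2$ otherwise. By \eqref{eq:theta} and $\theta_d=-\theta_0$,
\begin{equation}\label{eq:closed}
\theta_i=q^i(d-2i)\quad(q=\pm1),\qquad\quad \theta_i=q^i-q^{d-i}\quad(q\ne\pm1).
\end{equation}
For $q=\pm1$ these are $d,d-2,\ldots,-d$ in some order, so they are distinct exactly when $\Char(\F)$ is $0$ or greater than $d$. For $q\ne\pm1$ we have $\theta_i-\theta_j=(q^i-q^j)(1+q^{d-i-j})$, so they are distinct exactly when the first two conditions in \eqref{eq:cond} hold.

\subsection*{The case $q=1$}

Here $x_i=s$, $y_i=s^{-1}$, and $s^2\ne1$ by Lemma \ref{lem:flag}(iv). We have $\varrho=4$, and $\kappa=s+s^{-1}$ by \eqref{eq:Q2}. Lemma \ref{lem:exist} and \eqref{eq:lambda} give $\lambda_i=(d-2i)(s-s^{-1})$. So \eqref{eq:z} reads $z_{i+1}-z_i=d-2i$, and we get family I.

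\subsection*{The case $q=-1$}

Here $d$ is even, and \eqref{eq:Q2} gives $s^2=1$. Put $\epsilon=s$ and $\tau=\kappa/2$. Then $x_i=y_i=(-1)^{i-1}\epsilon$, $\varrho=4$, $\omega=4(d+1)\tau$ and $\lambda_0=2d(\epsilon+\tau)$. By \eqref{eq:lambda},
\[
\lambda_i=2(d+1)\tau+2(-1)^i\bigl((d-2i)\epsilon-\tau\bigr).
\]
The inequality $\lambda_{i-1}\ne\lambda_i$ says that $\tau\ne(d-2i+1)\epsilon$. Equation \eqref{eq:z} reads
\[
z_{i+1}-z_i=d-2i+\bigl((-1)^i(d+1)-1\bigr)\epsilon\tau,
\]
and summing gives family II.

\subsection*{The case $q\ne\pm1$}

The last condition in \eqref{eq:cond} holds by Lemma \ref{lem:flag}(iv). By Lemma \ref{lem:h}, \eqref{eq:Q2} and \eqref{eq:omega},
\[
\varrho=q^{d-2}(1-q^2)^2,\qquad \kappa=(1-q)(s+s'),\qquad \omega=(1-q^{-1})(1+q^{d+1})\kappa.
\]
Solving the two linear equations \eqref{eq:lambda} gives
\begin{equation}\label{eq:lambda2}
\lambda_i=(1-q)(1+q^{d+1})(s+s')+(q^2-1)(sq^{d-i}+s'q^i)\qquad(0\le i\le d).
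\end{equation}
Define
\begin{align*}
m_i&=(q^i-1)(sq^{d-i+1}-s')=sq^{d+1}+s'-(sq^{d-i+1}+s'q^i),\\
n_i&=(1-q^{d-i+1})(s-s'q^i)=s+s'q^{d+1}-(sq^{d-i+1}+s'q^i),\\
\delta_i&=sq^{d-i}-s'q^i=s^{-1}q^{d-i}(s^2-q^{2i-1}).
\end{align*}
Then $m_0=n_{d+1}=0$, and the expanded forms show that
\begin{gather}
\lambda_i=(1-q)(m_i+n_{i+1})=(1-q)(n_i+m_{i+1}),\label{eq:sum}\\
m_{i+1}-m_i=n_{i+1}-n_i=(q-1)\delta_i.\label{eq:diff}
\end{gather}
We take the three sequences in \eqref{eq:y} in turn.

\medskip
{\em First, let $y_i=s^{-1}q^{d-i}=s'q^{1-i}$.} For $g_i=q^{1-i}z_i$, equation \eqref{eq:z} reads
\[
(s-qs')g_{i+1}+(s'-qs)g_i=\lambda_i,\qquad g_0=g_{d+1}=0.
\]
The two coefficients are not both zero, since $q^2\ne1$. Solving forwards or backwards, we see that there is at most one solution. Comparing the coefficients of $s$ and $s'$ with \eqref{eq:lambda2} shows that $g_i=1+q^{d+1}-q^i-q^{d-i+1}$ is a solution. This gives family III.

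\medskip
{\em Next, let $y_i=s^{-1}q^{i-1}$.} By Lemma \ref{lem:xy}, for $1\le i\le d-1$,
\[
0\ne\lambda_{i-1}-\lambda_{i+1}=(q^2-1)(q-q^{-1})\delta_i,
\]
so $s^2\ne q^{2i-1}$. Equation \eqref{eq:z} reads $\delta_{i+1}z_{i+1}-\delta_{i-1}z_i=q^{d-1}\lambda_i$. For $i=0$ and $i=d$ this gives
\[
\delta_1z_1=q^{d-1}(1-q)n_1,\qquad \delta_{d-1}z_d=q^{d-1}(q-1)m_d.
\]
By \eqref{eq:sum} and \eqref{eq:diff}, $\delta_i\lambda_i=m_in_i-m_{i+1}n_{i+1}$. So the recurrence telescopes after multiplication by $\delta_i$, and
\[
\delta_{i-1}\delta_iz_i=-q^{d-1}m_in_i\qquad(2\le i\le d-1).
\]
These are the values in family IV.

\medskip
{\em Finally, let $y_i=x_i$.} Equation \eqref{eq:z} reads $(1-q)(x_iz_i+x_{i+1}z_{i+1})=\lambda_i$. By \eqref{eq:sum} and induction, for $0\le i\le d+1$ the product $x_iz_i$ equals $m_i$ if $i$ is even and $n_i$ if $i$ is odd. These are the values in family V. If $d$ were odd, then $z_{d+1}=0$ would give
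\[
0=m_{d+1}=s^{-1}(q^{d+1}-1)(s^2-q^{d-1}).
\]
But \eqref{eq:cond} excludes both $q^{(d+1)/2}=\pm1$ and $s^2=q^{d-1}$. So $d$ is even, and Theorem \ref{thm:main2} is proved. \qed

\section{Proof of Proposition \ref{prop:converse}}\label{sec:converse}

Here, and only here, we use Terwilliger's existence theorem for Leonard pairs. We state it in the special case that we need.

\begin{lemma}[{See \cite[Theorems 1.9, 1.11, 3.2]{T}}]\label{lem:T}
Let $\theta_0,\ldots,\theta_d$ be distinct scalars such that $\theta_{d-i}=-\theta_i$ and $(\theta_{i-2}-\theta_{i+1})/(\theta_{i-1}-\theta_i)$ is constant for $2\le i\le d-1$. Put $\sigma_i=\theta_0+\cdots+\theta_{i-1}$ and $\pi_i=(\theta_i-\theta_0)(\theta_{i-1}+\theta_0)$. Let $\varphi_i,\phi_i$ be nonzero scalars with
\[
\varphi_i=\phi_1\sigma_i/\theta_0+\pi_i,\qquad \phi_i=\varphi_1\sigma_i/\theta_0-\pi_i\qquad(1\le i\le d).
\]
Let $A$ be lower bidiagonal with subdiagonal entries $1$, and $A^*$ upper bidiagonal with superdiagonal entries $\varphi_i$, both with diagonal $\theta_0,\ldots,\theta_d$. Then $A,A^*$ is a Leonard pair, and both eigenbases in Definition \ref{def:LP} can be taken in the order $\theta_0,\ldots,\theta_d$. Reversing both diagonals and the sequence $\varphi_i$ gives an isomorphic pair.
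\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Fix a member of one of the families. Put $q=1$ in family I, and $q=-1$, $s=\epsilon$ in family II. Define $\theta_i$ by \eqref{eq:closed}. These scalars are distinct and satisfy $\theta_{i-1}+\theta_{i+1}=(q+q^{-1})\theta_i$. Define $k$ by the table below, which also gives the nonzero scalars $\sigma_i$ and the scalars $r_i=\theta_0-\theta_1+\pi_i/\sigma_i$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&k&\sigma_i&r_i\\\hline
\text{I}&s+s^{-1}&i(d-i+1)&-2\\
\text{II}&2\tau&i\ (i\text{ even}),\ \ d-i+1\ (i\text{ odd})&2(-1)^i(d-2i+1)\\
\text{III--V}&(1-q)(s+s')&\frac{(1-q^i)(1-q^{d-i+1})}{1-q}&(q-1)(q^{i-1}+q^{d-i})
\end{array}
\]
Put $\varphi_i=\sigma_i(k+r_i)$ and $\phi_i=\sigma_i(k-r_i)$. Since $r_1=\theta_1-\theta_0$, these satisfy the equations of Lemma \ref{lem:T}. They are nonzero by Definition \ref{def:families}; for III--V use
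\[
k\pm r_i=(1-q)s^{-1}(s\mp q^{i-1})(s\mp q^{d-i}).
\]
Let $A,A^*$ be the resulting Leonard pair. Since $\varphi_{d-i+1}=\varphi_i$, the reversed pair is conjugate to $-A,-A^*$ by $\mathrm{diag}(1,-1,1,\ldots)$. So $A,A^*$ is isomorphic to its opposite. It has $\beta=q+q^{-1}$, and $\varrho^*=\varrho$ by \eqref{eq:rho}.

The left and right $\theta_0$-eigenvectors of $A$ are $f=(1,0,\ldots,0)$ and $u=(1,(\theta_0-\theta_1)^{-1},\ldots)^{\mathsf T}$. Hence
\[
\kappa=(\theta_0-\theta_1)\,fA^*u/\theta_0=\theta_0-\theta_1+\varphi_1/\theta_0=k.
\]
So $(q,s)$ satisfies \eqref{eq:Q2}, and end vectors of all the types \eqref{eq:types} exist.

The sequence $y_i$ of the given member occurs in \eqref{eq:y}. Conditions (a) and (b) of Lemma \ref{lem:two} hold by Definition \ref{def:families}, except in family III with $s^2=q^{d-2}$. Outside that case, $A,A^*$ has a zero-diagonal TD-TD form with the given $x_i,y_i$, and the computation in Section \ref{sec:main2} shows that it has the given $z_i$ as well. So the given member is a Leonard pair.

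In the exceptional case, $s'$ satisfies \eqref{eq:cond} and $(s')^2=q^d\ne q^{d-2}$. So the member of family III with parameter $s'$ is a Leonard pair. Transposing both matrices preserves this property, keeps $z_i$, and exchanges $x_i$ with $y_i$. The result is the member with parameter $s$.
\end{proof}

\medskip\noindent
{\small {\bf Keywords.} Leonard pair, Askey--Wilson relations, $q$-commutator, tridiagonal matrix.\\
{\bf 2020 Mathematics Subject Classification.} 15A21, 05E30, 33D45.}

\end{document}
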